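# One trade at a time: a short proof of the Jacka–Berkaoui–Warren closure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under proportional transaction costs, the cone of attainable claims need not be closed. Jacka, Berkaoui and Warren showed how to adjust the prices so that the new cone either contains an arbitrage or equals the closure of the old one. We give a short, self-contained proof that handles one scalar coefficient at a time. It uses no closedness theorem, projection or dimension reduction. The same two lemmas prove their criterion for closedness and describe the closure without any no-arbitrage assumption.

## 1. The theorem

Fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,\mathbb P)$. Relations between random variables or events hold almost surely. Closedness refers to convergence in probability.

Let $L_t$ be the space of real $\mathcal F_t$-measurable random variables, and $\mathbf L$ the space of $\mathbb R^d$-valued $\mathcal F_T$-measurable ones. Their nonnegative cones are $L_t^+$ and $\mathbf L^+$. A cone $D\subseteq\mathbf L$ is *arbitrage-free* if $D\cap\mathbf L^+=\{0\}$.

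A *bid-ask process* is an adapted $d\times d$ matrix process $\pi$ with $\pi_t^{ij}>0$, $\pi_t^{ii}=1$ and $\pi_t^{ij}\pi_t^{jk}\ge\pi_t^{ik}$. Buying one unit of asset $j$ with asset $i$ at date $t$ changes the portfolio by
$$z_t^{ij}=e_j-\pi_t^{ij}e_i .$$
Assets may also be thrown away. The cone of claims attainable from zero endowment is
$$\mathcal A=\sum_{t=0}^T\sum_{i\ne j}L_t^+z_t^{ij}-\mathbf L^+ .\tag{1}$$
The appendix checks that this agrees with the definition by solvency cones. Write $\bar{\mathcal A}$ for the closure of $\mathcal A$.

Let $B_t^{ij}$ be the largest event $B\in\mathcal F_t$ such that $-1_Bz_t^{ij}\in\bar{\mathcal A}$. Lemma 1 below shows that it exists. The *adjusted process* of [JBW] has unit diagonal and, for $i\ne j$,
$$\tilde\pi_t^{ji}=\begin{cases}1/\pi_t^{ij}&\text{on }B_t^{ij},\\ \pi_t^{ji}&\text{off }B_t^{ij}.\end{cases}$$
As in [JBW], $\tilde\pi$ is not required to satisfy the triangle inequality. Define $\tilde z_t^{ij}$ and $\tilde{\mathcal A}$ as above, with $\tilde\pi$ in place of $\pi$.

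**Theorem A** ([JBW, Theorem 1.2]). *We have $\mathcal A\subseteq\tilde{\mathcal A}\subseteq\bar{\mathcal A}$. If $\tilde{\mathcal A}$ contains an arbitrage, so does $\bar{\mathcal A}$. Otherwise $\tilde{\mathcal A}$ is closed, and $\tilde{\mathcal A}=\bar{\mathcal A}$.*

## 2. Previous work and what is new

Schachermayer [S] showed that $\mathcal A$ can be arbitrage-free while $\bar{\mathcal A}$ is not. He and Kabanov, Rásonyi and Stricker [KRS] proved that a sum of trading cones is closed if its null strategies, those with terminal value zero, form a vector space.

The only proof of Theorem A that I know is the one in [JBW]. It has two substantial parts.

1. It shows that the null strategies of the adjusted market form a vector space. This uses auxiliary cones and a case analysis involving both $B_t^{ij}$ and $B_t^{ji}$.
2. It invokes the closedness theorem just quoted. Proofs of that theorem must deal with unbounded vector-valued trades. This is done by projecting away null strategies, as in [S], or by a coordinate elimination nested inside the induction on time, as in the version in [B].

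Jacka and Berkaoui [JB] remark that Theorem A extends to finitely generated cones. Kühn and Molitor [KM] prove closedness under a different hypothesis, using a nonlinear decomposition of trades.

**What is new** is the proof. We keep the original vectors $z_t^{ij}$ and encode the adjustment by *dropping the sign constraint on the coefficient of $z_t^{ij}$ on $B_t^{ij}$*. We then induct on single trades instead of dates. This simplifies both parts.

- The analysis of null strategies reduces to the identity $-a^+=-a-a^-$ for one scalar (Lemma 1).
- Projection and elimination disappear. Where a scalar coefficient explodes, the remaining trades can replace that trade entirely (Lemma 2).

Sections 3 and 4 contain the whole proof, including the closedness argument that [JBW] import. Section 5 derives the other main result of [JBW], adds a scalar test for closedness, and gives a formula for $\bar{\mathcal A}$ that holds even in the presence of arbitrage.

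**Credit.** The events $B_t^{ij}$, and the observation that part of a reversible trade is reversible, come from [JBW]. Measurable subsequences and normalisation are standard devices from [KS]. Working with order sizes appears in [B] and [KM], and [R] adds cones one at a time in a different setting. For adapted vectors, the statement of Lemma 2 is a one-dimensional case of the criterion of [S, KRS]. The point is that this case suffices and has a direct proof.

## 3. Two lemmas

Given a date $t$, a vector $g\in\mathbf L$ and an event $B\in\mathcal F_t$, define the *ray*
$$S(t,g,B)=\{ag:\ a\in L_t,\ a\ge0\text{ off }B\}.$$
It is a convex cone. It allows the trade $g$ at date $t$, and also the reverse trade on $B$.

Say that a ray $S$ is *saturated in* a convex cone $D$ if $S\subseteq D$ and
$$s\in S,\quad -s\in D\quad\Longrightarrow\quad -s\in S .$$
Such a ray is also saturated in every convex cone between $S$ and $D$.

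**Lemma 1.** *Let $D\subseteq\mathbf L$ be a convex cone containing $L_t^+g$. Suppose that*
$$R=\{a\in L_t^+:-ag\in D\}$$
*is closed, as it is whenever $D$ is closed. Then there is $B\in\mathcal F_t$ such that*
$$R=\{a\in L_t^+:a=0\text{ off }B\},\tag{2}$$
*and $S(t,g,B)$ is saturated in $D$.*

By (2), $B$ is the largest event in $\mathcal F_t$ with $-1_Bg\in D$.

*Proof.* The set $R$ is a convex cone. If $a\in R$, $b\in L_t$ and $0\le b\le a$, then $b\in R$, because $-bg=-ag+(a-b)g$.

Choose $r_n\in R$ with $\mathbb P(r_n>0)\to\sup_{a\in R}\mathbb P(a>0)$. Then $r=\sum_n2^{-n}(r_n\wedge1)$ lies in $R$ and attains the supremum. Put $B=\{r>0\}$. Every $a\in R$ vanishes off $B$, since $r+a\in R$. Conversely, if $a\in L_t^+$ vanishes off $B$, then $a=\lim_n(a\wedge nr)\in R$. This proves (2).

Now let $a\in L_t$ with $a\ge0$ off $B$. Then $a^-\in R$, so $ag=a^+g-a^-g\in D$. If also $-ag\in D$, then
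$$-a^+g=-ag-a^-g\in D .$$
So $a^+\in R$. Hence $a=0$ off $B$, and $-ag\in S(t,g,B)$. ∎

**Lemma 2.** *Let $M=S_1+\dots+S_N$ be a sum of rays, each saturated in $M$. Then $M$ is closed.*

*Proof.* We induct on $N$. For $N=0$ we have $M=\{0\}$. For $N\ge1$, number the rays so that $S_1=S(t,g,B)$ has the earliest date, and put
$$M'=S_2+\dots+S_N .$$
These rays are saturated in $M'$, so $M'$ is closed by induction.

Since their dates are at least $t$, the cone $M'$ is stable under multiplication by $L_t^+$. Likewise, if $Y_1,Y_2,\ldots\in M'$ and $\tau$ is an $\mathcal F_t$-measurable positive integer, then $Y_\tau\in M'$. Both facts follow by applying the operation to each coefficient.

Let $X\in\bar M$. Choose
$$X_n=a_ng+Y_n\longrightarrow X\quad\text{a.s.},$$
where $a_n\in L_t$, $a_n\ge0$ off $B$, and $Y_n\in M'$. Put $a=\limsup_n a_n\in[-\infty,\infty]$. We may assume that $a_n\to a$, by replacing $n$ with the finite $\mathcal F_t$-measurable index
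$$\tau_n=\min\{m\ge n:\ |\arctan a_m-\arctan a|<1/n\}.$$
Let $E=\{|a|=\infty\}\in\mathcal F_t$, and note that $a\ge0$ off $B$.

*Off $E$, the coefficient converges.* Let $b=a$ off $E$ and $b=0$ on $E$. Then $bg\in S_1$, and
$$1_{E^c}X-bg=\lim_n1_{E^c}Y_n\in M'.$$
Thus $1_{E^c}X\in M$.

*On $E$, the first ray is redundant.* Put $h=1_E\operatorname{sgn}(a)\,g\in S_1$. Then
$$-h=\lim_n\frac{1_EY_n}{1+|a_n|}\in M'.$$
Write $-h=s_2+\dots+s_N$ with $s_k\in S_k$. Each $-s_k$ is the sum of $h$ and the other $s_l$, so it lies in $M$. Saturation gives $-s_k\in S_k$, and summing gives $h\in M'$.

Thus $M'$ contains both $h$ and $-h$, hence every $L_t$-multiple of $h$. In particular,
$$1_EX_n=a_n\operatorname{sgn}(a)\,h+1_EY_n\in M'.$$
Letting $n\to\infty$ gives $1_EX\in M'$. Therefore $X=1_{E^c}X+1_EX\in M$. ∎

## 4. Proof of Theorem A

Apply Lemma 1 with $D=\bar{\mathcal A}$ and $g=z_t^{ij}$. It shows that $B_t^{ij}$ exists and that the ray $S_t^{ij}=S(t,z_t^{ij},B_t^{ij})$ is saturated in $\bar{\mathcal A}$. We claim that
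$$\tilde{\mathcal A}=\sum_{t}\sum_{i\ne j}S_t^{ij}+\sum_{k=1}^dS(T,-e_k,\varnothing).\tag{3}$$

The last sum is $-\mathbf L^+$, the cone of disposals. The ray $S_t^{ij}$ is generated over $L_t^+$ by $z_t^{ij}$ and $-1_{B_t^{ij}}z_t^{ij}$. Off $B_t^{ij}$ we have $\tilde z_t^{ji}=z_t^{ji}$. On $B_t^{ij}$ we have
$$\tilde z_t^{ji}=-z_t^{ij}/\pi_t^{ij},\qquad z_t^{ji}=\tilde z_t^{ji}-\bigl(\pi_t^{ji}-1/\pi_t^{ij}\bigr)e_j,$$
where $\pi_t^{ji}-1/\pi_t^{ij}\ge0$. So each date-$t$ generator of either side of (3) is an $L_t^+$-combination of disposals and date-$t$ generators of the other side. This proves (3).

Comparing (1) with (3) gives $\mathcal A\subseteq\tilde{\mathcal A}$. Every ray in (3) lies in $\bar{\mathcal A}$, so $\tilde{\mathcal A}\subseteq\bar{\mathcal A}$. In particular, any arbitrage in $\tilde{\mathcal A}$ lies in $\bar{\mathcal A}$.

Now suppose that $\tilde{\mathcal A}$ is arbitrage-free. Each $S_t^{ij}$ is saturated in $\bar{\mathcal A}$, hence in $\tilde{\mathcal A}$. Each disposal ray is also saturated in $\tilde{\mathcal A}$, because $ae_k\in\tilde{\mathcal A}$ with $a\ge0$ forces $a=0$. By Lemma 2, $\tilde{\mathcal A}$ is closed, so it equals $\bar{\mathcal A}$. ∎

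## 5. Two further consequences

### The criterion for closedness

Following [JBW], let $\mathcal C_t$ be the set of $\mathcal F_t$-measurable $X\in\mathbf L$ such that $cX\in\mathcal A$ for every bounded $c\in L_t^+$. Call the pairs $(t,z_t^{ij})$, $i\ne j$, and $(T,-e_k)$ the *elementary trades*. By (1), $\mathcal A$ is the sum of the cones $L_t^+g$ over all elementary trades $(t,g)$.

**Theorem B.** *The following are equivalent.*

1. *$\mathcal A$ is closed.*
2. *Every $\mathcal C_t$ is closed.*
3. *For every elementary trade $(t,g)$, the set $R(t,g)=\{a\in L_t^+:-ag\in\mathcal A\}$ is closed.*

The equivalence of 1 and 2 is [JBW, Theorem 1.1].

*Proof.* 1 ⇒ 2. Each map $X\mapsto cX$ is continuous, and the $\mathcal F_t$-measurable vectors form a closed subspace.

2 ⇒ 3. Let $a\in R(t,g)$, and let $c\in L_t^+$ be bounded by a constant $m$. Then
$$-cag=m(-ag)+(m-c)ag\in\mathcal A,$$
so $-ag\in\mathcal C_t$. Since $\mathcal C_t\subseteq\mathcal A$, it follows that $R(t,g)=\{a\in L_t^+:-ag\in\mathcal C_t\}$. This set is closed.

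3 ⇒ 1. Apply Lemma 1 with $D=\mathcal A$ to every elementary trade. The resulting rays are saturated in $\mathcal A$, and their sum is $\mathcal A$. Lemma 2 applies. ∎

### The closure in general

Let $H$ be the largest event in $\mathcal F_T$ such that $1_He_1\in\bar{\mathcal A}$. It exists by Lemma 1.

**Theorem C.** *For every bid-ask process, $\ \bar{\mathcal A}=\tilde{\mathcal A}+1_H\mathbf L$.*

*Proof.* Apply Lemma 1 with $D=\bar{\mathcal A}$ to the disposal $(T,-e_k)$, and call the resulting event $H_k$. For $i\ne j$,
$$\frac{1_{H_i}}{\pi_T^{ij}}\,e_j=1_{H_i}e_i+\frac{1_{H_i}}{\pi_T^{ij}}\,z_T^{ij}\in\bar{\mathcal A}.$$
By (2), $H_i\subseteq H_j$. Hence every $H_k$ equals $H$.

Replace $\varnothing$ by $H$ in (3). The sum becomes $\tilde{\mathcal A}+1_H\mathbf L$, and all its rays are now saturated in $\bar{\mathcal A}$. It therefore lies between $\mathcal A$ and $\bar{\mathcal A}$, and it is closed by Lemma 2. ∎

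The term $1_H\mathbf L$ cannot be omitted. Take $T=1$, $d=2$ and $\Omega=\{1,2,\dots\}$, with every point having positive mass, $\mathcal F_0$ trivial and $\mathcal F_1=2^\Omega$. Let
$$\pi_0^{12}=\pi_0^{21}=1,\qquad \pi_1^{12}=2,\qquad \pi_1^{21}=\tfrac12 .$$
There is no friction, so $\tilde\pi=\pi$, and
$$\tilde{\mathcal A}=\mathcal A=\{(X,Y):X+2Y\text{ is bounded above}\}.$$
This cone is dense in $\mathbf L$ by truncation, but it does not contain $\omega\mapsto(\omega,0)$.

## Appendix: the definition by solvency cones

In [JBW] and [S], a trade at date $t$ is an $\mathcal F_t$-measurable vector $X$ that lies almost surely in the cone generated by the $z_t^{ij}$ and the $-e_k$. To obtain (1), one needs measurable coefficients. This standard fact is also used in [JBW] and is recorded in [KM, Lemma 3.1]. The following proof applies equally to $\tilde\pi$.

For each nonempty subfamily $I$ of the generators, let $G_I$ be the matrix with those columns. Where the columns are independent, put
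$$c_I=(G_I^\top G_I)^{-1}G_I^\top X .$$
By Carathéodory's theorem, a nonzero point of a finitely generated cone is a nonnegative combination of linearly independent generators. So, on $\{X\neq0\}$, we may take the first $I$ in a fixed ordering for which $c_I$ is defined, $c_I\ge0$ and $G_Ic_I=X$. Give the other generators coefficient zero, and use zero coefficients on $\{X=0\}$.

These coefficients are $\mathcal F_t$-measurable. Summing over $t$ and collecting all disposals into $-\mathbf L^+$ gives (1).
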